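\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\oX}{\overline X}
\newcommand{\oQ}{\overline{\Q}}
\DeclareMathOperator{\UT}{U_2}
\DeclareMathOperator{\UTz}{U_2^\zeta}
\DeclareMathOperator{\SUT}{SU_2}
\DeclareMathOperator{\PUT}{PU_2}
\DeclareMathOperator{\PUTz}{PU_2^\zeta}
\DeclareMathOperator{\PSUT}{PSU_2}
\DeclareMathOperator{\SOT}{SO_3}
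\DeclareMathOperator{\SLT}{SL_2}
\DeclareMathOperator{\GLT}{GL_2}
\DeclareMathOperator{\PGLT}{PGL_2}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Cyclotomic unitary groups and gates of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G30; Secondary 11R52, 14G35, 81P65}
\keywords{Clifford-cyclotomic group, exact synthesis, torsion elements, corank}

\begin{abstract}
Let $R_n=\Z[\zeta_n,1/2]$ with $4|n$ and $n\geq 8$. Ingalls, Jordan, Keeton, Logan, and Zaytman showed that the Clifford-cyclotomic gates generate $\UTz(R_n)$ only for $n=8,12,16,24$, and they asked when some set of gates of finite order generates. We answer this for every $n$: such a set exists if and only if $n\leq 24$ or $\Q(\zeta_n)^+$ has more than one prime above $2$. We also settle the question for $\SUT(R_n)$, $\PUT(R_n)$, and $\SOT(R_n^+)$. When the answer is negative, all the elements of finite order together generate a subgroup of infinite index, and we give an exact and an asymptotic formula for the number of gates of infinite order that are needed.
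\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n=2^sd\geq 8$ with $s\geq 2$ and $d$ odd, and put
\[
\zeta_n=e^{2\pi i/n},\quad K_n=\Q(\zeta_n),\quad F_n=K_n\cap\R,\quad
R_n=\Z[\zeta_n,1/2],\quad R_n^+=R_n\cap \R .
\]
Let $\UT(R_n)$ be the group of unitary $2\times2$ matrices over $R_n$. Requiring the determinant to be a root of unity, or to be $1$, defines the subgroups $\UTz(R_n)$ and $\SUT(R_n)$. The prefix $\mathrm P$ denotes the image modulo scalars. Conjugation on the Pauli matrices gives a homomorphism $\pi:\UT(R_n)\to\SOT(R_n^+)$ and inclusions of finite index
\[
\PSUT(R_n)\leq\PUTz(R_n)\leq\PUT(R_n)\leq\SOT(R_n^+).
\]
The \emph{Clifford-cyclotomic group} $\Gn\leq\UTz(R_n)$ of \cite{fgkm} is generated by the two gates
\[
H=\frac12\begin{bmatrix}1+i&1+i\\1+i&-1-i\end{bmatrix},\qquad
T_n=\begin{bmatrix}1&0\\0&\zeta_n\end{bmatrix}.
\]
Building on work of Serre \cite{s2}, Ingalls, Jordan, Keeton, Logan, and Zaytman proved a conjecture of Sarnak \cite{sa} about this group.

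\begin{theorem}\label{old}
\textup{(\cite[Theorem 1.3]{I1})}
The inclusions $\Gn\leq\UTz(R_n)$, $\Gn\cap\SUT(R_n)\leq\SUT(R_n)$, and $\pi(\Gn)\leq\SOT(R_n^+)$ are equalities for $n=8,12,16,24$. For all other $n$ they have infinite index.
\end{theorem}

Both $H$ and $T_n$ have finite order. In \cite{I2} the same authors proposed, as a generalization of Sarnak's conjecture, to decide when these groups are generated by \emph{any} elements of finite order. For a group $\Gamma$, let $\Gamma_f$ be the subgroup generated by its elements of finite order. Note that $\UT(R_n)_f\leq \UTz(R_n)$. Two families and several individual values of $n$ have been treated.

\begin{theorem}\label{known}
\begin{enumerate}[\upshape (a)]
\item\label{known1}
\textup{(\cite{I2})} Let $d=1$ or $3$, and let $\Gamma$ be $\PSUT(R_n)$ or $\PUT(R_n)$. Then $\Gamma/\Gamma_f$ is free of rank $2^{\Theta(n\log n)}$, and it is trivial exactly when $n\leq24$.
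\item\label{known2}
\textup{(\cite{I3})} The group $\PUT(R_{28})$ is generated by elements of finite order, while $\PUTz(R_{28})$ and $\PUT(R_{36})$ are not.
\end{enumerate}
\end{theorem}

Part \eqref{known2} is read off from presentations that are computed in \cite{I3} for $n\leq48$, $n\neq44$, and for $\PUT(R_{60})$.

Let $r=r_+(n)$ be the number of primes of $F_n$ above $2$. Thus $r$ is the index of $\langle 2,-1\rangle$ in $(\Z/d\Z)^\times$. All the cases just mentioned have $r=1$; the least $n$ with $r\geq2$ is $68$. Our main theorem answers the question for all $n$.

\begin{theorem}\label{main}
Suppose $4|n$ and $n\geq8$.
\begin{enumerate}[\upshape (a)]
\item
$\UTz(R_n)$ is generated by elements of finite order if and only if $n\leq24$ or $r\geq2$.
\item
$\SUT(R_n)$ is generated by elements of finite order if and only if $n\leq24$ or $r\geq2$.
\item
$\SOT(R_n^+)$ is generated by elements of finite order if and only if $n\leq28$ or $r\geq2$. The same holds for $\PUT(R_n)$.
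\end{enumerate}
If $\Gamma$ is one of these groups and $\Gamma\neq\Gamma_f$, then $\Gamma/\Gamma_f$ is an infinite free group and $\Gamma_f$ is not finitely generated.
\end{theorem}

If $r=1$, then $(\Z/d\Z)^\times$ has two generators, so $d$ has at most two prime factors. Hence the groups are generated by elements of finite order for all $n$ outside a set of density zero. The families of Theorem \ref{known}\eqref{known1} are therefore not typical.

Both alternatives can be made more precise. For $r=1$, let $\fp$ be the prime of $F_n$ above $2$ and put
\[
M_n=2^{1-[F_n:\Q]}\,|\zeta_{F_n}(-1)|\,(\Nm\fp-1).
\]
By \cite[Section 6]{I1}, the Euler-Poincar\'e characteristic of $\PSUT(R_n)$ is $-M_n$. Let $b(\Gamma)$ be the least number of elements of infinite order in a generating set of $\Gamma$.

\begin{theorem}\label{precise}
\begin{enumerate}[\upshape (a)]
\item\label{precise1}
Suppose $r=1$ and $\PSUT(R_n)\leq\Gamma\leq\SOT(R_n^+)$. Then $b(\Gamma)$ is given exactly by Theorem \textup{\ref{formula}}. For every $\varepsilon>0$,
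\[
b(\Gamma)=-\chi(\Gamma)+O_\varepsilon(M_n^{1/3+\varepsilon})
\quad\text{and}\quad
-\chi(\Gamma)\gg_\varepsilon M_n^{2/3-\varepsilon}.
\]
In particular, as $n\to\infty$ with $r=1$,
\[
b(\SUT(R_n))\sim M_n,\qquad b(\UTz(R_n))\sim M_n/2,\qquad
\log M_n\sim\tfrac34\phi(n)\log n .
\]
\item\label{precise2}
Suppose $r\geq2$. Then $\UTz(R_n)$ is generated by the conjugates of $T_n$, the group $\SUT(R_n)$ by the conjugates of $\left[\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right]$, and $\SOT(R_n^+)$ by its elements of order $2$.
\end{enumerate}
\end{theorem}

We also obtain a stronger form of Theorem \ref{old}, which was verified for some small $n$ in \cite{I3}.

\begin{corollary}\label{cor}
If $n\neq8,12,16,24$, then $\Gn$ already has infinite index in $\UTz(R_n)_f$.
\end{corollary}

For $r=1$ we work, as in \cite{I2}, with the quotient of a Bruhat-Tits tree. Section \ref{sec:formula} finds its Betti number by Eichler's method of counting optimal embeddings. Section \ref{sec:tree} uses the Ramanujan bound to show that the quotient has a cycle for $n\geq32$. This is a graph analogue of the Selberg-Zograf inequality applied in \cite{I2}.

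For $r\geq2$ the group $\Gamma/\Gamma_f$ is finite by a theorem of Margulis, and the difficulty is to show that it is trivial. We need to know that the finite quotients of $\SUT(R_n)$ are congruence quotients. This is predicted by Serre's congruence subgroup conjecture, for a type of group listed as open in \cite{ra}, so Section \ref{sec:shimura} proves the case that we use. The argument follows Ihara's idea \cite{ih} of studying covers of Shimura curves through the reduction of Hecke correspondences.

\section{$\SOT(R_n^+)/\PSUT(R_n)$}\label{sec:selmer}

From now on we often omit the subscript from $F_n$, $K_n$, $R_n$, $R_n^+$. Put $g=[F:\Q]=\phi(n)/2$, let $\Delta$ be the discriminant of $F$, and let $h^-$ be the relative class number of $K$. Write $\mathcal U=(R^+)^\times$, and let $\mathcal U_+$ be its subgroup of totally positive elements. Let $h$ and $h^+$ be the orders of the class group $\Cl(R^+)$ and the narrow class group $\Cl^+(R^+)$. Since $[\mathcal U:\mathcal U^2]=2^{g+r}$,
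\begin{equation}\label{narrow}
h^+/h=2^g/[\mathcal U:\mathcal U_+]=2^{-r}[\mathcal U_+:\mathcal U^2].
\end{equation}

Let $\HH$ be the Hamilton quaternions over $F$. The ramification index of $2$ in $F$ is even, so $\HH$ splits at every finite prime. The $R^+$-span $\M$ of $1,i,j,k$ is a maximal $R^+$-order, and its group $\M^1$ of elements of reduced norm $1$ is $\SUT(R)$. Conjugation on pure quaternions gives
\[
\SOT(R^+)=\{x\in\HH^\times\mid x\in F_v^\times\M_v^\times
\text{ for all primes $v$ of $R^+$}\}/F^\times .
\]

\begin{definition}
Let $\Sel\leq F^\times/(F^\times)^2$ be the group of classes of totally positive $u$ for which $uR^+$ is the square of a fractional ideal. Let $\nu:\SOT(R^+)\to\Sel$ be induced by the reduced norm. For $W\leq\Sel$ put $\Gamma_W=\nu^{-1}(W)$.
\end{definition}

The kernel of $\nu$ is $\Gamma_1=\PSUT(R)$; compare \cite[Section 4]{I1}. We will use Eichler's embedding theorem in the following form \cite[Chapters 30--31]{vo}. An embedding $f$ of an order $\OO\subset L$ into $\M$ is \emph{optimal} if $f(L)\cap\M=f(\OO)$.

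\begin{theorem}\label{eichler}
Let $L/F$ be a totally imaginary quadratic extension in which some prime above $2$ does not split, and let $\OO$ be an $R^+$-order of $L$. The optimal embeddings of $\OO$ into $\M$ form $h(\OO)/h^+$ classes under conjugation by $\M^\times$, and $[\mathcal U_+:\Nm\OO^\times]\,h(\OO)/h^+$ classes under conjugation by $\M^1$.
\end{theorem}

The hypothesis on $2$ keeps $L$ out of the class field of $\Cl^+(R^+)$, so that there is no selectivity.

\begin{proposition}\label{selmer}
\begin{enumerate}[\upshape (a)]
\item\label{selmer1}
The images under $\nu$ of the elements of order $2$ generate $\Sel$. In particular $\SOT(R^+)/\PSUT(R)\cong\Sel$.
\item\label{selmer2}
$\#\Sel=2^r\,\#\Cl^+(R^+)[2]\leq2^{r+1}h^-$.
\item\label{selmer3}
Suppose $r=1$ and $h^-=1$. Then $\SOT(R^+)=\PUT(R)$, and $\#\Sel$ is $4$ or $2$ according as $\fp$ does or does not split in $K$.
\end{enumerate}
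\end{proposition}

\begin{proof}
\eqref{selmer1}: Fix a prime $\fp$ above $2$. Suppose $u$ represents a class in $\Sel$, with $uR^+=\fa^2$, and $-u$ is not a square in $F_\fp$. By Theorem \ref{eichler} the order $R^++\fa^{-1}\sqrt{-u}$ embeds in $\M$. The image of $\sqrt{-u}$ defines an element of order $2$ of $\SOT(R^+)$ with norm $u$.

Next, with $\sigma=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, the rotation $\pi(T_n)=\pi(\sigma)\pi(\sigma T_n)$ is a product of two elements of order $2$. Its norm is $u_0=2+\zeta_n+\zeta_n^{-1}$. The extension $F(\sqrt{u_0})=F_{2n}$ of $F$ is ramified at $\fp$, so $u_0$ is not a square in $F_\fp$. Hence for every $u\in\Sel$ the first paragraph applies to $u$ or to $uu_0$.

\eqref{selmer2}: Let $P\leq\Cl(R^+)$ consist of the classes of ideals whose square has a totally positive generator. Then $\#\Sel=[\mathcal U_+:\mathcal U^2]\,\#P$ and $\#\Cl^+(R^+)[2]=(h^+/h)\,\#P$. The equality now follows from \eqref{narrow}.

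Let $F'/F$ be the class field of $\Cl^+(R^+)/\Cl^+(R^+)^2$. Then $F'K/K$ is unramified. An ideal extended from $F$ has trivial Artin symbol in $F'K/K$, because its norm to $F$ is a square. The class group of $F$ injects into that of $K$ \cite[Theorem 4.14]{w}. Therefore $[F'K:K]\leq h^-$ and $[F':F]\leq2h^-$.

\eqref{selmer3}: If $\fp$ does not split in $K$, then $K\not\subseteq F'$, and the last bound improves to $[F':F]\leq h^-$. So $\#\Sel$ is at most $4$ in the split case and at most $2$ otherwise. These are the values of $[\PUT(R):\PSUT(R)]$ in the two cases \cite[Section 4]{I1}.
\end{proof}

\section{Quotient graphs and Euler-Poincar\'e characteristics}\label{sec:formula}

In this section and the next, $r=1$ and $q=\Nm\fp$. Each $\Gamma=\Gamma_W$ is a cocompact lattice in $\PGLT(F_\fp)$. It acts on the $(q+1)$-regular Bruhat-Tits tree $\cT$ with finite stabilizers, and $\chi(\Gamma_W)=-M_n/\#W$. We write $\Gamma\backslash\cT$ for the topological quotient, in which an inverted edge is folded in half.

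\begin{lemma}\label{bass}
\begin{enumerate}[\upshape (a)]
\item
$\Gamma/\Gamma_f\cong\pi_1(\Gamma\backslash\cT)$ is free of rank $b(\Gamma)$.
\item
If $W\leq W'$, then $b(\Gamma_W)\geq b(\Gamma_{W'})$.
\item
If $b(\Gamma)>0$, then $\Gamma_f$ is not finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide $\cT$ to remove inversions. By \cite[I.5.4]{trees}, the quotient of $\Gamma$ by the subgroup that the vertex stabilizers generate is $\pi_1(\Gamma\backslash\cT)$. This subgroup is $\Gamma_f$, which gives (a). Thus $b(\Gamma)=\dim H_1(\Gamma,\Q)$, and (b) follows by transfer. Finally, $\Gamma_f$ is a nontrivial normal subgroup of a dense subgroup of $\SOT(\R)$, so it is infinite. An infinite normal subgroup of infinite index in a virtually free group is not finitely generated.
\end{proof}

\begin{definition}
Let $L/F$ be a totally imaginary quadratic extension with character $\eta$, and let $\OO_L$ be the integral closure of $R^+$ in $L$.
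\begin{enumerate}[\upshape (a)]
\item
Put $\lambda(L)=2^{-g}(1-\eta(\fp))L(0,\eta)$, where $\eta(\fp)=0$ if $\fp$ ramifies.
\item
A class $x\neq1$ of finite order in $L^\times/F^\times$ is \emph{elliptic} if $x\OO_L=\fa\OO_L$ for a fractional ideal $\fa$ of $R^+$. Then $\Nm x\in\Sel$. Let $\ff_x\subseteq R^+$ be the conductor of the order $R^++\fa^{-1}x$, and put
\[
e(x)=\sum_{\ff|\ff_x}\Nm\ff\prod_{\fq|\ff}\Bigl(1-\frac{\eta(\fq)}{\Nm\fq}\Bigr).
\]
\item
For $u\in\Sel$ put $\cE(u)=\sum_L\lambda(L)\sum_xe(x)$. Here $L$ runs over isomorphism classes of extensions, and $x$ runs over the elliptic classes in $L^\times/F^\times$ of norm $u$.
\end{enumerate}
\end{definition}

A class $x$ is determined by the root of unity $\xi=x/\overline x$. If $\xi=-1$, then $x=\sqrt{-u}$ and $L=F(\sqrt{-u})$. Otherwise $x=1+\xi$ and $\xi+\xi^{-1}\in F$. Comparing conductors shows that the order of $\xi$ then divides $n$ or $6$, so $L$ is $K$ or $F(\sqrt{-3})$. Hence $\cE(u)$ has at most $n+6$ terms.

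\begin{theorem}\label{formula}
Suppose $r=1$ and $W\leq\Sel$. Then
\[
b(\Gamma_W)=1+\frac1{\#W}\Bigl(M_n-\sum_{u\in W}\cE(u)\Bigr).
\]
\end{theorem}

\begin{proof}
Put $\Gamma=\Gamma_W$ and subdivide $\cT$. Consider the $\Gamma$-orbits of pairs $(\gamma,c)$, where $c$ is a cell fixed by $\gamma\in\Gamma$. Give an orbit the weight $(-1)^{\dim c}$ divided by the order of its stabilizer. Summing in the two possible orders gives Brown's formula \cite{br}
\[
1-b(\Gamma)=\sum_{\gamma}\chi(Z_\Gamma(\gamma)),
\]
where $\gamma$ runs over the conjugacy classes of finite order and $Z_\Gamma(\gamma)$ is the centralizer.

The identity contributes $-M_n/\#W$. Any other $\gamma$ determines a quadratic field $L\subset\HH$, and its centralizer is commensurable with the group of norm-one units of $\OO_L$. If $\fp$ splits in $L$, this group has rank $1$. The contribution is then $0$, and so is $\lambda(L)$. If $\fp$ does not split, the centralizer is finite. The total contribution of these $\gamma$ is $1/\#W$ times the sum of $1/\#Z_{\Gamma_1}(\gamma)$ over their $\Gamma_1$-conjugacy classes.

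Each such $\gamma$ equals $f(x)$ for exactly two pairs consisting of an elliptic class $x$ and an embedding $f:L\to\HH$. Put $\OO=f^{-1}(\M)$, and let $\mu(\OO)$ be its group of roots of unity. We have $f(x)\in\SOT(R^+)$ if and only if $\fa^{-1}x\subseteq\OO$, that is, if and only if the conductor $\ff$ of $\OO$ divides $\ff_x$. The stabilizer of $f$ in $\Gamma_1$ is $\mu(\OO)/\langle\pm1\rangle$. By Theorem \ref{eichler}, the pair $(x,\OO)$ therefore contributes
\begin{equation}\label{contribution}
\frac{[\mathcal U_+:\Nm\OO^\times]\,h(\OO)}{h^+\,\#\mu(\OO)}
=\frac{h(\OO)}{h\,[\OO^\times:\mathcal U]}
=\frac{h(\OO_L)}{h\,[\OO_L^\times:\mathcal U]}\,
\Nm\ff\prod_{\fq|\ff}\Bigl(1-\frac{\eta(\fq)}{\Nm\fq}\Bigr)
\end{equation}
to the sum. The first equality uses \eqref{narrow} and $[\Nm\OO^\times:\mathcal U^2]=[\OO^\times:\mu(\OO)\mathcal U]$. The second is the formula for the class number of an order.

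None of the $g+1$ places of $F$ above $2\infty$ splits in $L$. So the regulator of $\OO_L$ is $2^g/[\OO_L^\times:\mu(\OO_L)\mathcal U]$ times that of $R^+$. Dividing the analytic class number formulas for these two rings gives
\[
(1-\eta(\fp))L(0,\eta)=\frac{2^g\,h(\OO_L)}{h\,[\OO_L^\times:\mathcal U]}.
\]
Thus the sum of \eqref{contribution} over $\ff|\ff_x$ is $\lambda(L)e(x)$, and the theorem follows.
\end{proof}

Below we evaluate $\zeta_F(-1)$ using
\begin{equation}\label{bernoulli}
L(-1,\psi)=\frac1f\sum_{0<a<f/2}\psi(a)\,a(f-a)
\end{equation}
for an even primitive Dirichlet character $\psi$ of conductor $f>1$. We also use that $h^-=1$ for $n=20,28,36,40,60$ \cite[Theorem 11.1]{w}.

\begin{example}\label{twenty}
Let $n=20$, so $g=4$ and $q=4$. By \eqref{bernoulli},
\[
\zeta_F(-1)=\bigl(-\tfrac1{12}\bigr)\bigl(-\tfrac25\bigr)\,|4+2i|^2=\tfrac23,
\qquad M_{20}=\tfrac14 .
\]
The elliptic classes of norm $1$ are the roots of unity other than $\pm1$, taken up to sign. The prime $\fp$ splits in $F(\sqrt{-3})$ and is inert in $K$. So only $K$ contributes to $\cE(1)$, with $\lambda(K)=2h^-/(2n)=1/20$.

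There are nine classes. The four of order $5$ have as conductor the prime of norm $5$, which splits in $K$; for them $e(x)=5$. The other five have $e(x)=1$. Hence $\cE(1)=25/20$ and
\[
b(\PSUT(R_{20}))=1+\tfrac14-\tfrac54=0.
\]
\end{example}

By \cite[Section 7]{I1} and the functional equation,
\begin{equation}\label{disc}
\Delta=\frac1\delta\Bigl(\frac n2\prod_{p|d}p^{-1/(p-1)}\Bigr)^{g},
\qquad
M_n=2(q-1)\,\zeta_F(2)\,\Delta^{3/2}(2\pi)^{-2g},
\end{equation}
where $\delta=2$ if $d=1$ and $\delta=1$ otherwise.

\begin{proposition}\label{asymptotic}
As $n\to\infty$ with $r=1$, we have $\log M_n\sim\frac34\phi(n)\log n$. Moreover $\#\Sel$ and all the $\cE(u)$ are $O_\varepsilon(M_n^{1/3+\varepsilon})$.
\end{proposition}

\begin{proof}
Since $d$ has at most two prime factors, $n/6\leq\Delta^{1/g}\leq n$ and $g\geq2n/15$. So $n$ is $O_\varepsilon(\Delta^\varepsilon)$, and so is $c^g$ for every fixed $c$. As $q\leq2^g$ and $1<\zeta_F(2)<2^g$, we get $M_n=\Delta^{3/2+o(1)}$. This proves the first claim.

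The relative discriminant of a field $L$ occurring in $\cE(u)$ divides $4\fp$ or $3$, so its norm is at most $8^g$. The convexity bound \cite{rad} gives $L(1,\eta)\leq c_\varepsilon^g(8^g\Delta)^\varepsilon$. By the functional equation, $L(0,\eta)=O_\varepsilon(\Delta^{1/2+\varepsilon})$. Taking $L=K$ bounds $h^-$, and hence $\#\Sel$ by Proposition \ref{selmer}\eqref{selmer2}.

The discriminant of $R^++\fa^{-1}x$ is generated by $\xi+\xi^{-1}-2$, an algebraic integer of norm at most $4^g$. So $e(x)\leq(\Nm\ff_x)^2\leq4^g$. As $\cE(u)$ has at most $n+6$ terms, it is $O_\varepsilon(\Delta^{1/2+\varepsilon})$.
\end{proof}

\section{Cycles in the quotient graph of $\SOT(R_n^+)$}\label{sec:tree}

Keep $r=1$ and let $\Gamma=\SOT(R^+)$. Give a vertex $x$ of $\Gamma\backslash\cT$ the mass $1/\#\Gamma_x$, and let $m$ be the total mass of the vertices. Then $\chi(\Gamma)=m-(q+1)m/2$, so
\begin{equation}\label{mass}
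m=\frac{2^{2-g}|\zeta_F(-1)|}{\#\Sel}>\frac{4\,\Delta^{3/2}}{(2\pi)^{2g}\,\#\Sel}.
\end{equation}
If $b(\Gamma)=0$, deleting the folded edges from $\Gamma\backslash\cT$ leaves a finite tree. The components that remain when a vertex $x$ is removed from this tree are the \emph{branches} at $x$. Each branch is joined to $x$ by one edge.

\begin{lemma}\label{cheeger}
Suppose $b(\Gamma)=0$.
\begin{enumerate}[\upshape (a)]
\item\label{cheeger1}
A branch of mass $y$, attached by an edge $e$, satisfies
$(\sqrt q-1)^2\,y\,(1-y/m)\leq1/\#\Gamma_e$.
\item\label{cheeger2}
If $q\geq4$, then $m\leq11$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{cheeger1}: Use the masses to define an inner product on $\Gamma$-invariant functions on the vertices of $\cT$. These functions, extended by zero, are automorphic forms of level one on $\HH^\times/F^\times$, trivial at infinity. The adjacency operator is the Hecke operator $T_\fp$.

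By the Jacquet-Langlands correspondence, an eigenvalue other than $\pm(q+1)$ belongs to a Hilbert cusp form of parallel weight $2$. It therefore has absolute value at most $2\sqrt q$ \cite{bl}. The eigenvalue $q+1$ is simple because the graph is connected. For the characteristic function $f$ of the branch we obtain
\[
1/\#\Gamma_e=\langle(q+1-T_\fp)f,f\rangle\geq(q+1-2\sqrt q)(y-y^2/m).
\]

\eqref{cheeger2}: A finite weighted tree has a vertex all of whose branches have mass at most $m/2$. There are at most $q+1$ of them, and by \eqref{cheeger1} each has mass at most $2/(\sqrt q-1)^2$. Hence $m\leq1+2(q+1)/(\sqrt q-1)^2\leq11$.
\end{proof}

If $d\geq5$, then $q=2^{\phi(d)/2}\geq4$. To apply the lemma we bound $h^-$ by the classical mean-square method.

\begin{lemma}\label{large}
If $d\geq5$ and $n\neq20,28,36,60$, then $m>11$.
\end{lemma}

\begin{proof}
For each of the $g$ odd characters $\psi$ modulo $n$, the $L$-series with the Euler factors at $p|n$ omitted has value $\frac\pi{2n}\sum_{a\bmod n}\psi(a)\cot(\pi a/n)$ at $1$. The sum of $\csc^2(\pi a/n)$ over odd $a$ with $0<a<n$ is $n^2/4$. By orthogonality, the mean square of these $g$ values is at most $\pi^2/8$. So their product is at most $(\pi/\sqrt8)^g$.

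Let $\eta$ be the character of $K/F$. Its Euler factor at $\fp$ is at most $4/3$, and $F$ has at most $g/(p-1)$ primes above each $p|d$. Therefore
\[
h^-=\frac{2n\,\Delta^{1/2}}{(2\pi)^g}L(1,\eta)
\leq\frac{8n}3\,\frac{\Delta^{1/2}}{(2\pi)^g}
\Bigl(\frac\pi{\sqrt8}\Bigr)^g\prod_{p|d}\Bigl(1-\frac1p\Bigr)^{-g/(p-1)}.
\]
Combine this with \eqref{disc}, \eqref{mass}, $\#\Sel\leq4h^-$, and $\sqrt2\,\pi^2<14$. The result is
\[
m>\frac{3\rho^g}{8n},\qquad\text{where}\quad
\rho=\frac n{14}\prod_{p|d}\kappa_p,\quad
\kappa_p=\Bigl(\frac{p-1}{p^2}\Bigr)^{1/(p-1)}.
\]
It suffices to have $\rho^g\geq30n$. The numbers $\kappa_p$ increase with $p$, and $\kappa_3>0.47$, $\kappa_5>0.63$, $\kappa_7>0.7$, $\kappa_{11}>0.77$. This gives the following lower bounds.
\[
\begin{array}{l|l|c|c|c}
d&\text{range}&\rho&g&\rho^g\text{ at the least }n\\ \hline
3^a,\ a\geq2&n\geq72&n/30&n/6&36000\\
p^a,\ p\geq5&n\geq52&0.045\,n&n/5&6000\\
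\text{two prime factors}&n\geq120&n/48&2n/15&10^6\\
11&n=44&2.42&10&6000\\
21&n=84&1.97&12&3000
\end{array}
\]
In every row $\rho^g\geq30n$ at the least $n$, and in the first three rows the lower bound for $\rho^g/n$ increases with $n$.

Only $n=40$ remains. Here $\Delta=2^{16}5^6$, and $\#\Sel=2$ by Proposition \ref{selmer}\eqref{selmer3}. So \eqref{mass} gives $m>2^{25}5^9/(2\pi)^{16}>11.1$.
\end{proof}

\begin{theorem}\label{cycle}
If $r=1$ and $n\geq32$, then $b(\SOT(R_n^+))>0$.
\end{theorem}

\begin{proof}
We have $\SOT(R^+)=\PUT(R)$ for $d=1,3$ by \cite[Section 4]{I1}, and for $n=36$ by Proposition \ref{selmer}\eqref{selmer3}. These cases follow from Theorem \ref{known}. Lemmas \ref{cheeger}\eqref{cheeger2} and \ref{large} cover all the others except $n=60$.

Let $n=60$. Then $g=8$, $q=16$, and $\fp$ splits in $K$, so $\#\Sel=4$. The characters of $F$ have conductors $1,5,12,60,15,15,20,20$, and \eqref{bernoulli} gives
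\[
\zeta_F(-1)=\bigl(-\tfrac1{12}\bigr)\bigl(-\tfrac25\bigr)(-2)(-24)\,|2+2i|^2\,|4+2i|^2=256 .
\]
Thus $m=1$.

The signed permutation matrices in $\Gamma$ form a group $S_4$. Their norms, $1$ and $2$, have even valuation at $\fp$, so they invert no edge and have a common fixed vertex $x$. Since $S_4$ is a maximal finite subgroup of $\SOT(\R)$, we have $\Gamma_x=S_4$. This group acts on the $17$ edges at $x$ through $\PGLT(\FF_{16})$, which has no element of order $4$. So the normal subgroup of order $4$ of $S_4$ fixes all of these edges.

Suppose $b(\Gamma)=0$. The masses $y$ of the branches at $x$ add up to $23/24$. By Lemma \ref{cheeger}\eqref{cheeger1}, each satisfies
\[
9y(1-y)\leq1/\#\Gamma_e\leq1/4 .
\]
This excludes $1/2\leq y\leq23/24$. Hence $y<1/2$, and so $y\leq2/(9\,\#\Gamma_e)$. But $\sum_e1/\#\Gamma_e\leq17/24$, so the masses add up to less than $23/24$. This is a contradiction.
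\end{proof}

\section{Shimura varieties and finite quotients of $\SUT(R_n)$}\label{sec:shimura}

In this section $r\geq2$, and $\fp_1,\dots,\fp_r$ are the primes of $F$ above $2$. They split in the CM field $E=F(\sqrt{-7})$, which is Galois over $\Q$. Identify the real places of $F$ with the embeddings $E\to\oQ$ that fix $\sqrt{-7}$. Fix an embedding $\oQ\to\CC_2$, and choose real places $\tau_1,\dots,\tau_r$ inducing $\fp_1,\dots,\fp_r$.

Since $g$ is even, there is a quaternion algebra $B_0/F$ ramified exactly at the $\fp_j$ and at the real places other than the $\tau_j$. Then $B=B_0\otimes_FE$ is a division algebra. Let $\dagger$ be the product of the main involution and complex conjugation. Let $G/\Q$ be the group of $b\in B^\times$ with $bb^\dagger\in\mathbb G_m$.

Choose $\beta=-\beta^\dagger\in B^\times$ so that $b\mapsto\beta^{-1}b^\dagger\beta$ is a positive involution. The left $B$-module $B$ with the form $\Tr_{B/\Q}(\beta xy^\dagger)$ is then a PEL datum with group $G$. Its signature is $(1,1)$ at each $\tau_j$. After scaling $\beta$ by an element of $F^\times$, the signature is $(0,2)$ at the other real places.

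The group $G(\Q_2)$ has a unique maximal compact subgroup $U_2$. We consider neat compact open subgroups $U=U_2U^{(2)}$ of $G(\Af)$, and write $X_U$ for the Shimura variety of level $U$ over $\oQ$. Let $\Omega$ be the product over $\CC_2$ of the Drinfeld upper half planes of the fields $F_{\fp_j}$; it is connected. We use two standard results.

\begin{theorem}\label{pel}
\begin{enumerate}[\upshape (a)]
\item\label{pel1}
\textup{(\cite[Section 5]{ko}, \cite{lan})} For suitable $N$, the variety $X_U$ has a smooth projective model $\cX$ of relative dimension $r$ over $\OO_E[1/N]$. It is the moduli space of polarized abelian schemes $A$ with an action of an order $\OO_B$ of the given signature and a level-$U$ structure. The Hodge bundle $\det\omega_A$ is ample on the fibers of $\cX$.
\item\label{pel2}
\textup{(\cite[6.50, 6.51]{rz}; see also \cite{va})} There is an inner form $I$ of $G$, with derived group $\mathrm{Res}_{F/\Q}\HH^1$ and with $I(\Af^{(2)})=G(\Af^{(2)})$, such that over $\CC_2$
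\[
X_U^{\rm an}\cong I(\Q)\backslash\bigl(\Omega\times G(\Af)/U\bigr),
\]
compatibly with change of $U^{(2)}$. The group $I(\Q)$ acts on $\Omega$ through $\prod_j\PGLT(F_{\fp_j})$, and $\HH^1$ acts trivially on $G(\Q_2)/U_2$.
\end{enumerate}
\end{theorem}

Enlarge $N$ so that $\OO_B$ is maximal, $B$ is split, and $U$ is hyperspecial away from $N$. Let $\ell\nmid N$ be a prime that splits completely in $E$. Then
\[
G(\Q_\ell)\cong\Q_\ell^\times\times\prod_{v|\ell}\GLT(F_v).
\]
Choose a place of $\oQ$ above $\ell$. Let $\oX/\overline\FF_\ell$ be the corresponding fiber of $\cX$, and let $\fl$ be the induced prime of $\Q(\sqrt{-7})$. By Morita equivalence,
\[
A[\fl^\infty]=\prod_{v|\ell}P_v^2,
\]
and $A[\overline\fl^{\,\infty}]$ is its Cartier dual. Here $v$ runs over primes of $F$, and $P_v$ is an $\ell$-divisible group of height $2$. It has dimension $1$ for the $r$ primes $v_1,\dots,v_r$ induced by $\tau_1,\dots,\tau_r$, and it is \'etale for the other $v$. Write $P_j=P_{v_j}$. At each point of $\oX$ the group $P_j$ is either ordinary or supersingular.

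\begin{definition}
Let $Z\subseteq\oX$ be the reduced closed subscheme on which $P_1$ is supersingular.
\end{definition}

Thus $Z$ is the zero set of the Hasse invariant, a section of $\omega_{P_1}^{\ell-1}$. Suppose a one-dimensional $\ell$-divisible group $P$ of height $2$ over a reduced $\FF_\ell$-scheme is everywhere ordinary, or everywhere supersingular. Then $\omega_P$ is a torsion line bundle. Indeed, the leading coefficient of multiplication by $\ell$ on the formal group trivializes $\omega_P^{\ell-1}$ or $\omega_P^{\ell^2-1}$, respectively.

\begin{lemma}\label{curves}
Every complete curve in $\oX$ meets $Z$.
\end{lemma}

\begin{proof}
Suppose not, and let $C$ be the normalization of an irreducible complete curve that misses $Z$. Take points $x,y\in C$. Choose a finite field $k$ over which $C$, its map to $\oX$, and both points are defined.

On $C$ the group $P_1$ is ordinary. Its \'etale part and the dual of its multiplicative part are given by two characters $\pi_1(C_k)\to\Z_\ell^\times$. By class field theory the degree-zero part of $\pi_1(C_k)^{\rm ab}$ is finite. So, after enlarging $k$, each character takes the same value on the Frobenius elements of $x$ and $y$. The connected-\'etale sequence splits over $k$, and hence $P_{1,x}\cong P_{1,y}$ over $k$.

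Let $D=\Hom_{k,\OO_B}(A_x,A_y)\otimes\Q$, a vector space over $E$. Let $w$ be the prime of $E$ above $v$ and $\fl$. Tate's theorem for $\ell$-divisible groups over finite fields \cite{wm} gives
\[
D\otimes_EE_w\cong\Hom_k(P_{v,x},P_{v,y})\otimes\Q .
\]
Taking $v=v_1$ shows that $D\neq0$. Since $E$ is a field, it follows that $\Hom_k(P_{j,x},P_{j,y})\neq0$ for every $j$. There are no nonzero maps between ordinary and supersingular groups. So each $P_j$ is everywhere ordinary or everywhere supersingular on $C$, and the same holds for its dual.

The bundles $\omega_{P_j}$ and $\omega_{P_j^\vee}$ are therefore torsion on $C$. For the remaining $v$ the group $P_v^\vee$ is multiplicative, so $\det\omega_{P_v^\vee}$ is torsion too. Hence $\det\omega_A$ has degree $0$ on $C$, contradicting its ampleness.
\end{proof}

The next proof uses the standard way of producing a pencil from disjoint divisors; compare \cite{to}.

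\begin{lemma}\label{lefschetz}
Let $J\to\oX$ be finite \'etale. Every section of $J$ over $Z$ extends to $\oX$.
\end{lemma}

\begin{proof}
We show that the preimage $Z_Y$ of $Z$ in any connected finite \'etale $Y\to\oX$ is nonempty and connected. This suffices. The image of a section over a component of $Z$ is then equal to $Z_Y$ for a component $Y$ of $J$, and that component must have degree $1$.

By Lemma \ref{curves}, $Z_Y$ is nonempty. Suppose it is disconnected. Then the divisor of the Hasse invariant on $Y$ is $D'+D''$, with $D'$ and $D''$ effective, nonzero, and disjoint. As $r\geq2$, we can cut $Y$ by general hyperplanes to a smooth connected projective surface $\Sigma$ on which the same is true.

Since $\omega_{P_1}$ is torsion on $Z$, the divisor $D'+D''$ has degree $0$ on every curve in its support. On $\Sigma$ we thus have
\[
D'^2=D''^2=D'\cdot D''=0 .
\]
Choose positive integers $a',a''$ so that $a'D'-a''D''$ is orthogonal to an ample class. By the Hodge index theorem this divisor is numerically trivial. Over $\overline\FF_\ell$ a numerically trivial class is torsion. So a multiple of $a'D'-a''D''$ is the divisor of a function $f$. The zeros and poles of $f$ are disjoint, so $f$ is a surjective morphism $\Sigma\to\mathbb P^1$. The complete curve $f^{-1}(1)$ misses $Z_Y$, contrary to Lemma \ref{curves}.
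\end{proof}

For $v|\ell$, let $U'$ be obtained from $U$ by replacing its factor $\GLT(\OO_v)$ with the maximal compact subgroup fixing an adjacent vertex of the tree at $v$. Put $U_0=U\cap U'$.

\begin{proposition}\label{hecke}
Let $Q$ be a finite group and $Y$ a $Q$-torsor on $X_U$. For all but finitely many $\ell$ that split completely in $E$, and for every $v|\ell$, there is a $Q$-torsor $Y'$ on $X_{U'}$ such that $Y$ and $Y'$ have isomorphic pullbacks to $X_{U_0}$.
\end{proposition}

\begin{proof}
The torsor $Y$ extends to $\cX$ over $\OO_{E'}[1/N']$, for some number field $E'\supseteq E$ and some multiple $N'$ of $N$. Let $\ell\nmid N'$, and choose the place of $\oQ$ so that $v=v_1$. We work over the strict henselization of $\OO_{E'}$ at this place.

Let $\cX_0$ be the moduli space of pairs $(A,C)$, where $A$ is a point of $\cX$ and $C\subset P_1[\ell]$ is a finite locally free subgroup of order $\ell$. It is proper over $\cX$. Write $A/C$ for the quotient of $A$ by the product of $C^2\subset A[\fl]$ and its annihilator in $A[\overline\fl]$. The action of $\OO_B$, the level structure, and $\ell$ times the polarization descend to $A/C$. So $A/C$ is a point of $\cX$, for which $P_1$ is replaced by $P_1/C$ and the other $P_v$ are unchanged. Define
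\[
p_1(A,C)=A,\qquad p_2(A,C)=A/C,\qquad w(A,C)=(A/C,\,P_1[\ell]/C).
\]
The square of $w$ is a central Hecke translation, so $w$ is an automorphism of $\cX_0$. Also $p_2=p_1w$. Over $\oQ$, after identifying $X_{U'}$ with $X_U$ by a Hecke translation, $p_1$ and $p_2$ are the projections from $X_{U_0}$ to $X_U$ and $X_{U'}$.

We describe the special fiber $\oX_0$ as Deligne and Rapoport do for modular curves \cite{dr}. Let $s_1:\oX\to\oX_0$ be given by taking $C$ to be the kernel of Frobenius on $P_1$, and put $s_2=w^{-1}s_1$. Then $s_i$ is a section of $p_i$, and so it is a closed immersion. A geometric point $(A,C)$ lies on $s_1(\oX)$ exactly when $C$ is connected. It lies on $s_2(\oX)$ exactly when $P_1[\ell]/C$ is connected. If $P_1$ is ordinary, exactly one of these conditions holds. If $P_1$ is supersingular, both hold. As sets, therefore,
\[
\oX_0=s_1(\oX)\cup s_2(\oX),\qquad s_1(\oX)\cap s_2(\oX)=s_1(Z).
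\]

Define $Y'=(p_1s_2)^*Y$ on $\oX$, and consider the finite \'etale scheme $J=\Isom_Q(p_1^*Y,p_2^*Y')$ over $\oX_0$. By construction $J$ has a section over $s_2(\oX)$. By Lemma \ref{lefschetz}, the restriction of this section to $s_1(Z)$ extends to $s_1(\oX)$. Sections of an \'etale scheme are insensitive to nilpotents in the base, so the two sections glue. Thus $p_1^*Y\cong p_2^*Y'$ on $\oX_0$.

For a proper scheme over a henselian local ring, restriction to the special fiber is an equivalence on finite \'etale covers \cite[XII.5.9]{sga}. Hence $Y'$ lifts to $\cX$ and the isomorphism lifts to $\cX_0$. Passing to $\oQ$ completes the proof.
\end{proof}

We also need a theorem on infinite sets of primes. It is the case $\HH^1$ of \cite[Theorem 1.1]{ra}, which extends \cite{pr2}. That theorem applies because $\HH^1$ is an inner form, is isotropic at every finite prime, and satisfies the Margulis-Platonov conjecture \cite[Chapter 9]{pr}.

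\begin{theorem}\label{density}
\textup{(Rapinchuk)} Let $S$ be a set of places of $F$ that contains the archimedean ones and has positive Dirichlet density. Then every subgroup of finite index in the group of $S$-integral points of $\HH^1$ is a congruence subgroup.
\end{theorem}

\begin{proposition}\label{congruence}
If $r\geq2$, every subgroup $\Gamma$ of finite index in $\SUT(R_n)$ is a congruence subgroup.
\end{proposition}

\begin{proof}
Let $\mathbf H$ be the group of points of $\HH^1$ in the finite adeles away from $2$, and put $\mathbf K=\mathbf H\cap U^{(2)}$. Choose $U$ small enough that $\Lambda=\HH^1\cap\mathbf K$ lies in $\M^1$ and does not contain $-1$.

By Theorem \ref{pel}\eqref{pel2}, the image of $\Omega\times\{1\}$ is a component $\Gamma_U\backslash\Omega$ of $X_U^{\rm an}$. Here $\Gamma_U$ is a torsion-free cocompact lattice in $\prod_j\PGLT(F_{\fp_j})$. It acts freely on $\Omega$ and contains the lattice $\Lambda$ with finite index. Choose a homomorphism $\varphi$ from $\Gamma_U$ to a finite group $Q$ with $\ker\varphi\leq\Gamma\cap\Lambda$.

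Then $\Gamma_U\backslash(\Omega\times Q)$ is a $Q$-torsor on this component. Extend it trivially to the other components. The result is algebraic by rigid GAGA. It descends to a torsor $Y$ over $\oQ$, since $X_U$ is proper.

\emph{Step 1: extending $\varphi$ at one prime.} Let $V$ be the set of primes $v$ to which Proposition \ref{hecke} applies. Discarding finitely many, we may assume that $\mathbf K=\mathbf K^V\times\prod_{v\in V}\SLT(\OO_v)$. The set $V$ has positive Dirichlet density.

For $v\in V$, define $\Lambda'$ and $\Lambda_0$ from $U'$ and $U_0$ as $\Lambda$ was defined from $U$. The pullbacks of $Y$ and $Y'$ to $\Omega\times\{1\}$ are isomorphic, equivariantly for $\Lambda_0$. The first is the trivial torsor, with $\Lambda$ acting through $\varphi$. So the second is trivial as well. As $\Omega$ is connected, $\Lambda'$ acts on it through a homomorphism $\Lambda'\to Q$ that agrees with $\varphi$ on $\Lambda_0$.

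The group $\Lambda_v=\HH^1\cap\mathbf K\SLT(F_v)$ is dense in $\SLT(F_v)$ by strong approximation. Hence $\Lambda_v=\Lambda*_{\Lambda_0}\Lambda'$ \cite[II.1.4]{trees}. It follows that $\varphi|_\Lambda$ extends to $\varphi_v:\Lambda_v\to Q$.

\emph{Step 2: extending $\varphi$ at all of $V$.} Complete $\HH^1$ with respect to the subgroups of finite index in $\Lambda$. The completion surjects onto $\mathbf H$; let $C$ be the kernel. Let $\widehat\Lambda$, $\widehat\Lambda_v$, $\widehat\Lambda_V$ be the preimages of the open subgroups
\[
\mathbf K,\qquad\mathbf K\SLT(F_v),\qquad\mathbf K\cdot\bigoplus_{v\in V}\SLT(F_v).
\]
By continuity, $\varphi$ extends to $\widehat\Lambda$ and $\varphi_v$ to $\widehat\Lambda_v$. The group $C_0=C\cap\ker\varphi=C\cap\ker\varphi_v$ is normal in each $\widehat\Lambda_v$. These groups generate $\widehat\Lambda_V$, so $C_0$ is normal there too. We now work modulo $C_0$, so that $C$ is finite.

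Let $\widehat H_v$ be the preimage of $\SLT(F_v)$, and put $N_v=\widehat H_v\cap\ker\varphi_v$. Then $N_v$ injects into $\SLT(F_v)$ with image of finite index. Since $\SLT(F_v)$ has no proper subgroup of finite index, $N_v\cong\SLT(F_v)$, and $N_v$ is the least subgroup of finite index in $\widehat H_v$. As $\widehat H_v$ is normal in $\widehat\Lambda_V$, so is $N_v$.

The product $N_V$ of the $N_v$ thus maps isomorphically to $\bigoplus_{v\in V}\SLT(F_v)$, and $\widehat\Lambda_V=\widehat\Lambda N_V$. If an element of $N_V$ lies in $\widehat\Lambda$, so does each of its components, and $\varphi$ kills each of them. Therefore $\varphi$ extends to a homomorphism $\widehat\Lambda_V\to Q$ that is trivial on $N_V$.

\emph{Step 3.} Restrict this extension to $\HH^1\cap\widehat\Lambda_V$. By Theorem \ref{density}, with $S$ consisting of $V$ and the places above $2\infty$, its kernel contains a congruence subgroup. Intersecting with $\Lambda$ shows that $\ker\varphi$, and hence $\Gamma$, contains a congruence subgroup of $\M^1$.
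\end{proof}

\section{Proof of Theorems \ref{main} and \ref{precise}}

We begin with Theorem \ref{precise}\eqref{precise2}, so let $r\geq2$. Let $\Gamma$ be the normal closure in $\SUT(R)$ of $\gamma=\left[\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right]$. The group $\SUT(R)$ is $S$-arithmetic of $S$-rank $r\geq2$, so its noncentral normal subgroups have finite index by Margulis's theorem \cite[Chapter VIII]{ma}. By Proposition \ref{congruence}, $\Gamma$ is a congruence subgroup. It therefore suffices to show that its closure $\overline\Gamma$ in $\prod_{v\nmid2}\SLT(\OO_v)$ contains every factor.

By strong approximation $\overline\Gamma$ is normal in the product. So $\overline\Gamma\cap\SLT(\OO_v)$ contains the commutators of $\gamma$ with $\SLT(\OO_v)$. Since $\gamma^2=-1$ and $\gamma$ is not scalar modulo $v$, we may identify $\M_v$ with a matrix ring in such a way that $\gamma=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. The upper and lower unipotent subgroups then have the same image in $\SLT(\OO_v)/(\overline\Gamma\cap\SLT(\OO_v))$. They generate $\SLT(\OO_v)$, so this quotient is abelian.

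The group $\SLT(\OO_v)$ is perfect unless $\Nm v=3$. If $F$ has a prime of norm $3$, then $3\equiv\pm1$ modulo the prime-to-$3$ part of $n$. This forces $n=4\cdot3^a$, and then $r=1$. So all the quotients are trivial, and $\Gamma=\SUT(R)$.

With $\sigma=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ we have $\gamma=\sigma T_n^{n/4}\sigma^{-1}T_n^{-n/4}$. Thus the normal closure of $T_n$ in $\UTz(R)$ contains $\SUT(R)$. Since $\det T_n=\zeta_n$, it is all of $\UTz(R)$. Next, $\pi(\gamma)$ has order $2$, so the subgroup of $\SOT(R^+)$ generated by elements of order $2$ contains $\PSUT(R)$. It is all of $\SOT(R^+)$ by Proposition \ref{selmer}\eqref{selmer1}. This proves Theorem \ref{precise}\eqref{precise2}.

The group $\PUT(R)$ is generated by $\PSUT(R)$ and the classes of $\left[\begin{smallmatrix}0&\alpha\\1&0\end{smallmatrix}\right]$ with $\alpha\in R$, $\alpha\overline\alpha=1$. These classes have order $2$. This completes the proof of Theorem \ref{main} for $r\geq2$.

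Now let $r=1$. The maps $\SUT(R)\to\PSUT(R)$ and $\UTz(R)\to\PUTz(R)$ have finite kernels. They therefore preserve $\Gamma/\Gamma_f$, the number $b(\Gamma)$, and whether $\Gamma_f$ is finitely generated. By Lemma \ref{bass} it remains to decide when $b$ vanishes for the four groups
\[
\PSUT(R)\leq\PUTz(R)\leq\PUT(R)\leq\SOT(R^+),
\]
and $b$ does not increase along this chain.

For $n\leq24$ we have $b(\PSUT(R))=0$ by Theorem \ref{known}\eqref{known1} and Example \ref{twenty}. For $n=28$, Theorem \ref{known}\eqref{known2} shows that $b$ is positive for the first two groups and zero for the last two. For $n\geq32$ we have $b(\SOT(R^+))>0$ by Theorem \ref{cycle}. This proves Theorem \ref{main}.

Theorem \ref{precise}\eqref{precise1} follows from Theorem \ref{formula} and Proposition \ref{asymptotic}, since $-\chi(\Gamma_W)=M_n/\#W$ and $[\PUTz(R):\PSUT(R)]=2$.

Finally, we prove Corollary \ref{cor}. If $\UTz(R_n)_f=\UTz(R_n)$, it is Theorem \ref{old}. Otherwise $\UTz(R_n)_f$ is not finitely generated, by Theorem \ref{main}. Its finitely generated subgroup $\Gn$ must then have infinite index. \qed

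\end{document}
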